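\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Central limit theorems for smooth Wiener functionals and the norm of the Malliavin derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nualart and Ortiz-Latorre proved that multiple stochastic integrals $F_k$ of a fixed order are asymptotically normal exactly when $\|DF_k\|$ becomes deterministic, and asked what happens outside a fixed chaos. We find a sharp range of validity for each implication. Concentration of $\|DF_k\|$ forces the central limit theorem for every sequence that is bounded in $\DD^{2,p}$ for all $p$. This fails if either Sobolev index is lowered, and we obtain optimal rates of convergence. The main tool is a reverse second order Poincar\'e inequality. For sequences that are only square integrable, the criterion applies after one use of the Ornstein--Uhlenbeck semigroup. The opposite implication holds for functionals of exponential type zero and fails for every positive type.
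\end{abstract}

\section{Introduction}

Let $F_k$ be multiple stochastic integrals of a fixed order whose variances tend to one. By the theorem of Nualart and Peccati \cite{NuPe}, $F_k$ converges to the standard normal law if and only if its fourth moment tends to $3$, and if and only if the contractions of its kernel tend to zero. Nualart and Ortiz-Latorre \cite{NO} found a further equivalent condition in terms of the Malliavin derivative:
\begin{equation}\label{Con}
\Var\big(\|DF_k\|_H^2\big)\longrightarrow 0 .
\end{equation}
In Section 5 of \cite{NO} they ask how this condition is related to asymptotic normality for general sequences, and they conjecture that the two are not equivalent.

The later extensions to general functionals replace (\ref{Con}) by other conditions. Nourdin and Peccati \cite{NP} require the concentration of $\langle DF_k,-DL^{-1}F_k\rangle_H$, which involves the inverse of the Ornstein--Uhlenbeck generator. The second order Poincar\'e inequalities of Chatterjee \cite{Ch} and of Nourdin, Peccati and Reinert \cite{NPR} require the Hessian $D^2F_k$ to be small in operator norm; see also \cite{Vi}. By contrast, (\ref{Con}) holds as soon as the Hessian is small in the single direction $DF_k$. For polynomials of bounded degree, all possible limits have been described by Herry, Malicet and Poly \cite{HMP}, and in a graded form by Assaad \cite{As} and Jones \cite{Jo}.

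At first sight (\ref{Con}) says little about the law of a general functional, since the absolute value of a standard normal variable has a derivative of norm one. We show that the only obstruction is a lack of smoothness. Our results are the following.

\begin{description}
\item[a)] If $F_k$ is centered and bounded in $\DD^{2,p}$ for all $p$, and its variance has a positive limit, then (\ref{Con}) implies convergence to a normal law in total variation. Moreover, each of the equivalent conditions of \cite{NO} has a counterpart in this class (Theorem \ref{Main}).

\item[b)] This is false for any one value of $p$, and false for sequences bounded in $\DD^{s,p}$ for all $s<2$ and all $p$. With one value of $p$, the limiting distance to the normal law is $O(p^{-1/2})$. Under a growth condition on the norms, the distance is $O\big(\sqrt{\log\log(1/\varepsilon)/\log(1/\varepsilon)}\,\big)$, where $\varepsilon^2$ is the variance in (\ref{Con}). Both orders are optimal (Theorem \ref{Rates} and Proposition \ref{Sharp}).

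\item[c)] For any sequence bounded in $L^2$, all the chaotic projections are asymptotically normal if and only if $\|DP_tF_k\|_H^2$ concentrates for a single $t>0$ (Theorem \ref{Ltwo}). This one condition replaces the infinitely many conditions on derivatives in \cite[Theorem 8]{NO}.

\item[d)] Asymptotic normality implies (\ref{Con}) for sequences of exponential type zero, and for no positive type (Theorem \ref{Conv}).
\end{description}

The proof of a) starts from a classical fact about the eikonal equation. If $|\nabla F|$ is constant on $\R^n$, the gradient lines of $F$ are straight and the Hessian solves a Riccati equation along them, so a nonzero eigenvalue blows up in finite time. Accordingly, smooth global solutions are affine; see \cite{CC} for finer results. We need a form of this fact that is stable, independent of the dimension, and insensitive to sets of small probability. We obtain it from one Gaussian integration by parts, applied to a test function that is monotone along the Riccati flow. The outcome is a reverse second order Poincar\'e inequality: if $\|DF\|_H$ is nearly constant, then, after a slight smoothing, the Hessian is small in every direction.

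Section 2 collects notation and known results. Section 3 contains the main theorem, Section 4 the rates and the counterexamples, and Section 5 the multidimensional version. Results c) and d), which are qualitative, are proved in Section 6. Section 7 gives an application to free energies.

\section{Preliminaries and notation}

Let $X$ be an isonormal Gaussian process on a separable Hilbert space $H$. We follow the notation of \cite{Nu}. Thus $\mathcal H_q$ is the $q$th Wiener chaos, $J_q$ is the projection on it, $I_q$ is the multiple integral, and $D$, $\delta$, $L$ and $P_t=e^{tL}$ are the derivative, the divergence, the Ornstein--Uhlenbeck generator and its semigroup. We write $J_qF_k=I_q(f_{q,k})$ and
\[
\Gamma(F)=\|DF\|_H^2 .
\]
Tensors carry the Hilbert--Schmidt norm, $\|\cdot\|_p$ is the $L^p$ norm, and $\|F\|_{m,p}=\sum_{j\le m}\|D^jF\|_p$. The $L^p$ norm of the operator norm of $D^2F$ is denoted by $\|D^2F\|_{\op,p}$. We put
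\[
a(F)=1+\|F\|_{2,4},\qquad b_p(F)=1+\|D^2F\|_{\op,p}.
\]
Constants $C$ and $c$ are absolute unless they carry an index.

We use the following standard facts. One has $DP_t=e^{-t}P_tD$, so by Mehler's formula $P_t$ does not increase $a$ or $b_p$. For $t>0$, $P_t$ maps $L^4$ into $\DD^{3,4}$, and
\begin{equation}\label{smooth}
\|DP_tG\|_2\le t^{-1/2}(\Var G)^{1/2}.
\end{equation}
Also $\|LF\|_2\le a(F)$, $\|LF\|_4\le Ca(F)$ (Meyer's inequality), $\|\delta(u)\|_2^2\le\|u\|_2^2+\|Du\|_2^2$, and $\|G-\E G\|_p\le C_p\|DG\|_p$ (Poincar\'e's inequality).

For $f\in H^{\odot q}$ with $q\ge2$, let $\|f\|_*$ be the supremum of $|\langle f,g\otimes h\rangle|$ over $1\le r<q$ and unit vectors $g\in H^{\odot r}$, $h\in H^{\odot(q-r)}$. This is a norm. The singular values of $f$, viewed as an operator from $H^{\odot r}$ to $H^{\odot(q-r)}$, give
\[
\|f\|_*^2\le\max_{1\le r<q}\|f\otimes_rf\|\le\|f\|_*\|f\| .
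\]
Hence, for a sequence $F_k$ bounded in $L^2$, all the contractions $f_{q,k}\otimes_rf_{q,k}$, $1\le r<q$, tend to zero if and only if
\begin{equation}\label{Contr}
\lim_{k\to\infty}\|f_{q,k}\|_*=0\qquad\text{for every }q\ge2 .
\end{equation}
By \cite{NuPe}, this says that each projection $J_qF_k$ is asymptotically normal. Here a tight sequence is called \emph{asymptotically normal} if all its limit points in law are Gaussian, possibly degenerate. The next statement gathers results from \cite{NuPe,PT} and \cite[Lemma 6, Theorems 7 and 8]{NO}.

\begin{proposition}\label{Known}
\emph{(a)} Let $Y_{j,k}\in\mathcal H_{w_j}$, $1\le j\le d$, satisfy (\ref{Contr}) and $\E[Y_{i,k}Y_{j,k}]\to\delta_{ij}$. Then $(Y_{j,k})_j$ converges in law to $\NN(0,I_d)$, and $\langle DY_{i,k},DY_{j,k}\rangle_H\to w_j\delta_{ij}$ in $L^2$.

\emph{(b)} A centered sequence bounded in $L^2$ is asymptotically normal if it satisfies (\ref{Contr}) and
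\begin{equation}\label{Tail}
\lim_{Q\to\infty}\limsup_{k\to\infty}\sum_{q>Q}\|J_qF_k\|_2^2=0 .
\end{equation}
Condition (\ref{Tail}) holds for every sequence bounded in $\DD^{1,2}$.
\end{proposition}

We also need a small variant of the second order Poincar\'e inequality of \cite{Ch,NPR}.

\begin{lemma}\label{SOP}
Let $F\in\DD^{2,4}$ be centered with variance $\sigma^2>0$, and let $a=a(F)$. For all $t>0$,
\[
\dTV\big(F,\NN(0,\sigma^2)\big)\le\frac{Ca}{\sigma^2}\Big(\|D^2P_tF\|_{\op,4}+a\sqrt t\Big).
\]
\end{lemma}

\begin{proof}
Put $W(F)=\langle DF,-DL^{-1}F\rangle_H$, so that $\E W(F)=\sigma^2$. The distance is at most $2\sigma^{-2}\E|W(F)-\sigma^2|$; see \cite{NP} and \cite[Theorem 5.2]{No}. Let $G=P_tF$. The chaos expansion gives $\|D(F-G)\|_2\le\sqrt t\,\|LF\|_2$, whence $\E|W(F)-W(G)|\le2a^2\sqrt t$. Since $-DL^{-1}G=\int_0^\infty e^{-s}P_sDG\,ds$, Poincar\'e's inequality gives
\[
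(\Var W(G))^{1/2}\le\|DW(G)\|_2\le\tfrac32\|D^2G\|_{\op,4}\|DG\|_4 .
\]
Finally, $\E|W(F)-\sigma^2|\le2\E|W(F)-W(G)|+(\Var W(G))^{1/2}$.
\end{proof}

\section{Main result}

The following lemma is the heart of the paper. For $F\in\DD^{3,4}$ set
\[
S=1+\Gamma(F)+\|D^2F\|^2,\qquad \eta(F)=\|D\Gamma(F)\|_2\,\big(1+\|DLF\|_2\big).
\]

\begin{lemma}\label{Key}
There is an absolute constant $c_0\ge1$ such that, for every $F\in\DD^{3,4}$, every integer $N\ge2$ and every $K\ge2$,
\[
P\Big(\|D^2F\|_{\op}>\sqrt{\tfrac{2S}{N}}+\tfrac{|LF|}{2N}\Big)
\le(NK)^{c_0N}\Big(P\big(\|D^2F\|_{\op}\ge\tfrac K2\big)+\eta(F)\Big).
\]
\end{lemma}

\begin{proof}
Polynomials are dense in $\DD^{3,4}$ and $\eta$ is continuous on this space. The event on the left is defined by a strict inequality and the one on the right by a weak inequality. We may therefore assume that $F$ is a polynomial on $\R^n$ with the standard Gaussian measure. Write
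\[
V=\nabla F,\qquad \Gamma=|V|^2,\qquad B=-\nabla^2F,\qquad \ell=LF,
\]
and let $\lambda$ be the largest eigenvalue of $B$. It suffices to prove the bound with $\lambda$ in place of $\|D^2F\|_{\op}$ on the left, and then to apply it to $F$ and to $-F$.

\textit{Step 1. An identity.} Let $\partial_V=V\cdot\nabla$. Differentiating $\Gamma$ twice, and using $\nabla LF=LV-V$, we get the Riccati and Bochner formulas
\[
\partial_VB=B^2-\tfrac12\nabla^2\Gamma,\qquad
\partial_V\ell=-\Gamma-\|B\|^2+\tfrac12L\Gamma .
\]
For a function $\Psi(g,B,\ell)$ of a number $g\ge0$, a symmetric matrix $B$ and a real number $\ell$, define
\[
\dot\Psi=\langle\partial_B\Psi,B^2\rangle-(g+\|B\|^2)\,\partial_\ell\Psi .
\]
This is the derivative along the flow $\dot g=0$, $\dot B=B^2$, $\dot\ell=-g-\|B\|^2$. Suppose that $\Psi$ is bounded and has bounded continuous derivatives up to order two, and evaluate it at $(\Gamma,B,\ell)$. Gaussian integration by parts gives $\E[\partial_V\Psi+\ell\Psi]=0$, that is,
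\begin{equation}\label{IBP}
\E[\dot\Psi+\ell\Psi]=\E\Big[-\partial_g\Psi\;V\cdot\nabla\Gamma+\tfrac12\langle\partial_B\Psi,\nabla^2\Gamma\rangle-\tfrac12\partial_\ell\Psi\;L\Gamma\Big].
\end{equation}

\textit{Step 2. Monotone quantities.} Let $B_+$ be the positive part of $B$, let $T_j=\tr B_+^j$, and let $r=N+2$. Where $B_+\ne0$, put
\[
m=T_r^{1/r},\qquad \mu=\frac{T_{r+1}}{T_r},\qquad z=\frac S{m^2},\qquad y=\frac\ell m ,
\]
with $S=1+g+\|B\|^2$. Then $\mu\le\lambda\le m$ and $\dot m=\mu m$. By the Cauchy--Schwarz inequality, $T_{j+1}/T_j$ is nondecreasing in $j$. Hence
\[
T_3\le\mu T_2\le\mu S,\qquad m^r=T_r\le\mu^{r-2}T_2\le\mu^{r-2}S .
\]
The first inequality gives $\dot S=2\tr B^3\le2\mu S$, and therefore
\begin{equation}\label{m1}
\dot z\le0 .
\end{equation}
The second reads $(m/\mu)^N\le z$. Since $N\le2^N$, it follows that
\begin{equation}\label{m2}
m/2\le\mu\le\lambda\qquad\text{if }z\le N .
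\end{equation}
Finally $\dot\ell\ge-S$, so that $\dot y\ge-mz-\mu y$. By (\ref{m2}),
\begin{equation}\label{m3}
\dot y\ge0\qquad\text{if }z\le N\text{ and }y\le-2N .
\end{equation}

\textit{Step 3. The test function.} Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\Psi=m^{8N}\,\chi\Big(\frac{2z}N\Big)\,\chi\Big(-\frac yN-1\Big)\,\chi\Big(\frac mK\Big),
\]
and $\Psi=0$ where $B_+=0$. On the support of $\Psi$ we have $z\le N$, $y\ge-3N$ and $m\le2K$. As $S\ge1$, we also have there
\begin{equation}\label{supp}
N^{-1/2}\le m\le2K,\qquad S\le4NK^2 .
\end{equation}
By (\ref{m1}) and (\ref{m3}), differentiating the first two cutoffs gives nonnegative contributions to $\dot\Psi$. The derivative of the third vanishes unless $m\ge K$, in which case $\lambda\ge K/2$ by (\ref{m2}). Moreover $8N\mu+\ell\ge4Nm-3Nm$ on the support. Thus
\begin{equation}\label{lower}
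\dot\Psi+\ell\Psi\ge Nm\Psi-C(2K)^{8N+1}\mathbf 1_{\{\lambda\ge K/2\}} .
\end{equation}
Consider the event
\[
E=\Big\{\sqrt{2S/N}+|\ell|/(2N)<\lambda<K/2\Big\}.
\]
On $E$, the inequality $m\ge\lambda$ gives $z\le N/2$ and $|y|\le2N$, and then (\ref{m2}) gives $m\le K$. So all three cutoffs equal one on $E$, and $Nm\Psi\ge N^{-4N}$ there. We conclude that
\begin{equation}\label{almost}
N^{-4N}P(E)\le C(2K)^{8N+1}P(\lambda\ge K/2)+\E[\dot\Psi+\ell\Psi].
\end{equation}

\textit{Step 4. The error term.} We bound the derivatives of $\Psi$, using the Hilbert--Schmidt norm on matrices. Let $\phi(x)=x_+^r$. The function $T_r=\tr\phi(B)$ is of class $C^2$. Its gradient $\phi'(B)$ has norm at most $rm^{r-1}$. In an eigenbasis of $B$, with eigenvalues $\beta_i$, its second derivative in a direction $A$ equals
\[
\sum_{i,j}\frac{\phi'(\beta_i)-\phi'(\beta_j)}{\beta_i-\beta_j}A_{ij}^2\in\big[0,\;r(r-1)m^{r-2}\|A\|^2\big],
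\]
where the quotient is $\phi''(\beta_i)$ if $\beta_i=\beta_j$. So the first and second derivatives of $m$ have norms at most $1$ and $2r/m$. The cutoff in $y$ is locally constant unless $|y|\le3N$. With (\ref{supp}), this shows that $\Psi$ and its derivatives of order at most two are bounded by $(NK)^{CN}$, whatever the dimension $n$.

On the support of $\Psi$ we have $|V|\le S$ and $|\nabla\Gamma|=2|BV|\le S$. The chaos expansion gives $\|\nabla B\|_2\le\|\nabla\ell\|_2$. By the chain rule,
\[
\|V\partial_g\Psi\|_2+\|\nabla(\partial_\ell\Psi)\|_2+\|\partial_B\Psi\|_2+\|\nabla(\partial_B\Psi)\|_2\le(NK)^{CN}\big(1+\|\nabla\ell\|_2\big).
\]
Now integrate by parts in the last two terms of (\ref{IBP}):
\[
\E\langle\partial_B\Psi,\nabla^2\Gamma\rangle=\E[\delta(\partial_B\Psi)\cdot\nabla\Gamma],\qquad
\E[\partial_\ell\Psi\,L\Gamma]=-\E[\nabla(\partial_\ell\Psi)\cdot\nabla\Gamma],
\]
where $\delta$ acts on each column. The Cauchy--Schwarz inequality and the $L^2$ bound for $\delta$ show that the right side of (\ref{IBP}) is at most $(NK)^{CN}\eta(F)$. We insert this in (\ref{almost}) and add $P(\lambda\ge K/2)$ to finish the proof.
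\end{proof}

The quantity $\eta$ involves three derivatives. We remove the third one by smoothing, with a commutator estimate in the spirit of DiPerna and Lions \cite{DL}. This gives the reverse second order Poincar\'e inequality.

\begin{proposition}\label{Reverse}
There are absolute constants $C$ and $p_0$ with the following property. Let $F\in\DD^{2,4}$, $a=a(F)$ and $b_p=b_p(F)$. Suppose that $\Var\Gamma(F)\le\varepsilon^2$, where $0<\varepsilon\le e^{-3}$. Then there is $t\in[\varepsilon,\sqrt\varepsilon]$ such that, for all $p\ge p_0$,
\begin{equation}\label{rev}
\|D^2P_tF\|_{\op,4}\le\frac{Ca}{\sqrt p}+C(2pb_p)^p\,\vartheta^{1/8},\qquad \vartheta=\frac{a^3}{\sqrt{\log(1/\varepsilon)}} .
\end{equation}
If $F\in\DD^{3,2}$, the inequality also holds with $t=\varepsilon$ and $\vartheta=a^2(1+\|DLF\|_2)\sqrt\varepsilon$.
\end{proposition}

\begin{proof}
Let $p_0=16c_0$ and assume $b_p<\infty$. Apply Lemma \ref{Key} to $G=P_tF$ with $N=\lfloor p/(8c_0)\rfloor$ and $K=(2pb_p)^2$. Then $(NK)^{c_0N}\le K^{p/4}$, and Markov's inequality gives $P(\|D^2G\|_{\op}\ge K/2)\le K^{-p/2}$. So the exceptional event in the lemma has probability at most $K^{-p/4}+K^{p/4}\eta(G)$. On this event we use H\"older's inequality and $\|D^2G\|_{\op,8}\le b_p$. Off it we use $\|\sqrt S\|_4+\|LG\|_4\le Ca$. Since $p\ge16$, we obtain
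\begin{align*}
\|D^2G\|_{\op,4}&\le\frac{Ca}{\sqrt p}+b_p\big(K^{-p/32}+K^{p/32}\eta(G)^{1/8}\big)\\
&\le\frac{Ca}{\sqrt p}+(2pb_p)^p\eta(G)^{1/8}.
\end{align*}

It remains to choose $t$ so that $\eta(G)\le C\vartheta$. Differentiating $P_s\|P_{t-s}DF\|_H^2$ in $s$ yields
\[
e^{2t}\Gamma(G)=\|P_tDF\|_H^2=P_t\Gamma(F)-2\int_0^te^{-2(t-s)}P_s\|P_{t-s}D^2F\|^2\,ds .
\]
The variable $\|P_{t-s}D^2F\|^2$ has $L^2$ norm at most $a^2$. By (\ref{smooth}), for $t\ge\varepsilon$,
\[
\|D\Gamma(G)\|_2\le\frac\varepsilon{\sqrt t}+4a^2\sqrt t\le5a^2\sqrt t .
\]
Hence $\eta(G)\le5a^2\sqrt t\,(1+\|DLP_tF\|_2)$. Taking $t=\varepsilon$ proves the last assertion. In general,
\[
\int_0^\infty t\,\|DLP_tF\|_2^2\,\frac{dt}t=\frac12\|LF\|_2^2\le\frac{a^2}2 .
\]
The interval $[\varepsilon,\sqrt\varepsilon]$ has mass $\frac12\log(1/\varepsilon)$ for $dt/t$. It therefore contains a point $t$ with $t\|DLP_tF\|_2^2\le a^2/\log(1/\varepsilon)$, and this $t$ has the required property.
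\end{proof}

We call a sequence of centered random variables \emph{regular} if
\[
\sup_k\|F_k\|_{2,4}<\infty\qquad\text{and}\qquad\sup_k\|D^2F_k\|_{\op,p}<\infty\quad\text{for all }p<\infty .
\]
Every centered sequence that is bounded in $\DD^{2,p}$ for all $p$ is regular. A regular sequence is bounded in every $L^p$: apply Poincar\'e's inequality first to $\|DF_k\|_H$, whose derivative has norm at most $\|D^2F_k\|_{\op}$, and then to $F_k$.

Let $X'$ be an independent copy of $X$. We denote by $F^\theta$ the functional $F$ evaluated at $X^\theta=X\cos\theta+X'\sin\theta$, and by $\kappa_4(Y)=\E Y^4-3(\E Y^2)^2$ the fourth cumulant of a centered variable $Y$.

\begin{theorem}\label{Main}
For a regular sequence $\{F_k\}$, the following statements are equivalent.
\begin{description}
\item[i)] For every $\theta\in(0,1)$, the pair $(F_k,F_k^\theta)$ is asymptotically normal.
\item[ii)] For every $\theta\in(0,1)$, $\kappa_4(F_k^\theta-F_k)\to0$.
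\item[iii)] For all $q\ge2$ and $1\le r<q$, $\|f_{q,k}\otimes_rf_{q,k}\|\to0$.
\item[iv)] $\Var(\|DF_k\|_H^2)\to0$.
\item[v)] For every $t>0$, $\|D^2P_tF_k\|_{\op,4}\to0$.
\end{description}
If they hold and $\E F_k^2\to\sigma^2>0$, then $F_k$ converges to $\NN(0,\sigma^2)$ in total variation.
\end{theorem}

\begin{proof}
We follow the cycle iv) $\Rightarrow$ v) $\Rightarrow$ iii) $\Rightarrow$ i) $\Rightarrow$ ii) $\Rightarrow$ iv). Put $a=\sup_ka(F_k)$.

[iv) $\Rightarrow$ v)] Proposition \ref{Reverse} provides $t_k\to0$ such that
\[
\limsup_k\|D^2P_{t_k}F_k\|_{\op,4}\le Ca/\sqrt p\qquad\text{for every }p\ge p_0 .
\]
The limit is therefore zero. Since $\|D^2P_tF_k\|_{\op,4}$ is nonincreasing in $t$, v) follows.

[v) $\Rightarrow$ iii)] Fix $1\le r<q$ and unit vectors $g_k\in H^{\odot r}$, $h_k\in H^{\odot(q-r)}$. Put $u_k=DI_r(g_k)$ and $v_k=DI_{q-r}(h_k)$. These are bounded in $L^4$ by hypercontractivity, and $u_k\otimes v_k$ has chaotic components of order at most $q-2$. Hence
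\[
\E\langle D^2P_tF_k,u_k\otimes v_k\rangle=\sum_{j=2}^qe^{-jt}c_{j,k},\qquad c_{j,k}=\E\langle D^2J_jF_k,u_k\otimes v_k\rangle .
\]
The left side tends to zero for every $t>0$, so each coefficient $c_{j,k}$ tends to zero. The product formula gives $c_{q,k}=r(q-r)\,q!\,\langle f_{q,k},g_k\otimes h_k\rangle$. As $g_k$ and $h_k$ are arbitrary, (\ref{Contr}) holds.

[iii) $\Rightarrow$ i)] Both $F_k$ and $F_k^\theta$ are functionals of the isonormal process $(X,X')$ on $H\oplus H$. They are bounded in $\DD^{1,2}$ and satisfy (\ref{Contr}). The same holds for any linear combination, because $\|\cdot\|_*$ is a norm. Now apply Proposition \ref{Known}(b).

[i) $\Rightarrow$ ii)] This follows from the boundedness in every $L^p$.

[ii) $\Rightarrow$ iv)] For a polynomial $F$ on $\R^n$, let $\dot X^\theta=-X\sin\theta+X'\cos\theta$, which is independent of $X^\theta$. Then
\[
\frac{d^2}{d\theta^2}F^\theta=\Big(\langle\nabla^2F(X^\theta)\dot X^\theta,\dot X^\theta\rangle-\Delta F(X^\theta)\Big)+LF(X^\theta).
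\]
Given $X^\theta$, the term in parentheses belongs to a second chaos. So the right side has $L^4$ norm at most $Ca(F)$. By Taylor's formula and density,
\[
\|F_k^\theta-F_k-\theta X'(DF_k)\|_4\le Ca\theta^2 .
\]
Given $X$, the variable $X'(DF_k)$ is centered normal with variance $\Gamma(F_k)$, so its fourth cumulant is $3\Var\Gamma(F_k)$. Therefore
\[
\big|\theta^{-4}\kappa_4(F_k^\theta-F_k)-3\Var\Gamma(F_k)\big|\le Ca^4\theta .
\]
Let $k\to\infty$ and then $\theta\to0$.

The final assertion follows from v) and Lemma \ref{SOP}, by letting $k\to\infty$ and then $t\to0$.
\end{proof}

For a constant sequence, iv) $\Rightarrow$ iii) gives a Liouville theorem.

\begin{corollary}
If $F\in\DD^{2,p}$ for all $p$ and $\|DF\|_H$ is constant, then $F-\E F$ belongs to the first chaos.
\end{corollary}

\section{Rates of convergence and optimality}

\begin{theorem}\label{Rates}
\emph{(a)} Fix $p\ge p_0$. Let $F_k$ be centered, with $a(F_k)\le a$, $\sup_kb_p(F_k)<\infty$ and $\E F_k^2=\sigma^2>0$. If (\ref{Con}) holds, then
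\[
\limsup_{k\to\infty}\dTV\big(F_k,\NN(0,\sigma^2)\big)\le\frac{Ca^2}{\sigma^2\sqrt p}.
\]
\emph{(b)} Let $F\in\DD^{2,4}\cap\DD^{3,2}$ be centered with variance $\sigma^2>0$. Suppose that $a(F)+\|DLF\|_2\le M$ and that $b_p(F)\le Mp^\beta$ for all $p\ge2$, where $\beta\ge0$. If $\Var\Gamma(F)\le\varepsilon^2$ with $0<\varepsilon\le e^{-3}$, then
\[
\dTV\big(F,\NN(0,\sigma^2)\big)\le\frac{C_{M,\beta}}{\sigma^2}\sqrt{\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}} .
\]
\end{theorem}

\begin{proof}
With either choice of $t$ and $\vartheta$ in Proposition \ref{Reverse}, we have $\sqrt t\le C\vartheta^{1/8}$. So Lemma \ref{SOP} gives
\[
\dTV\big(F,\NN(0,\sigma^2)\big)\le\frac{Ca(F)^2}{\sigma^2}\Big(p^{-1/2}+(2pb_p(F))^p\vartheta^{1/8}\Big).
\]
The first choice proves (a). For (b), use the second, for which $\vartheta^{1/8}\le C_M\varepsilon^{1/16}$. Take $p=\kappa\log(1/\varepsilon)/\log\log(1/\varepsilon)$, where $\kappa>0$ depends only on $M$ and $\beta$ and is so small that $(2Mp^{1+\beta})^p\le\varepsilon^{-1/32}$. This gives the bound when $\varepsilon$ is small enough for $p\ge p_0$. For the remaining $\varepsilon$ it is trivial, since $\sigma\le M$.
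\end{proof}

Recall that for fractional $s>0$ the norm of $\DD^{s,p}$ is equivalent to $\|F\|_p+\|(-L)^{s/2}F\|_p$.

\begin{proposition}\label{Sharp}
\emph{(a)} For every large integer $p$ there is $F\in\DD^{2,p}$ with $\Gamma(F)=1$, $a(F)\le C$ and $\Var F\ge c$, whose total variation distance to every normal law is at least $c/\sqrt p$.

\emph{(b)} The order in Theorem \ref{Rates}(b) is attained along a sequence with $\varepsilon\to0$, $M$ fixed, $\beta=0$ and $\sigma\ge c$.

\emph{(c)} There is a centered sequence, bounded in $\DD^{s,p}$ for all $s<2$ and all $p$, such that $\Gamma(F_k)\to1$ in $L^2$ and $F_k$ converges to a law that is not Gaussian.
\end{proposition}

\begin{proof}
(a) Let $R$ be the Euclidean norm of a standard Gaussian vector in $\R^d$. Then $\Gamma(R)=1$, and the only nonzero eigenvalue of the Hessian is $1/R$, with multiplicity $d-1$. So $F=R-\E R$ belongs to $\DD^{2,p}$ for $p=d-1$, and $a(F)\le C$ for large $d$. With $\rho=\sqrt{d-1}$, the density $g_d$ of $R-\rho$ satisfies
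\[
\log g_d(x)=\mathrm{const}-x^2+\frac{x^3}{3\rho}+O(\rho^{-2}),\qquad|x|\le1 .
\]
It converges to the density of $\NN(0,1/2)$, and $\Var R\to1/2$. If a normal density $\varphi$ is close to $g_d$ in $L^1$, then both are bounded below on $[-1,1]$, so that $\int_{-1}^1|\log g_d-\log\varphi|\le C\|g_d-\varphi\|_{L^1}$. The polynomial $5x^3-3x$ is orthogonal on $[-1,1]$ to quadratics, but not to $x^3$. Integrating $\log g_d-\log\varphi$ against it gives $\|g_d-\varphi\|_{L^1}\ge c/\rho$.

(b) Let $\psi$ be smooth, constant on $[0,1/2]$, and equal to the identity on $[1,\infty)$. Put $F=\psi(R)-\E\psi(R)$. With $R_1=\max(R,1)$, we have
\[
\|D^2F\|_{\op}\le C,\qquad\|D^2F\|\le C\sqrt d/R_1,\qquad\|DLF\|_H\le C(1+d/R_1^2).
\]
The hypotheses thus hold uniformly for large $d$. Also $P(R\le1)\le(C/d)^{d/2}$. Hence $\varepsilon=(\Var\Gamma(F))^{1/2}$ satisfies $\log(1/\varepsilon)\ge cd\log d$, and so $\log\log(1/\varepsilon)/\log(1/\varepsilon)\le C/d$. By (a), the distance from $F$ to every normal law is at least $c/\sqrt d$.

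(c) Fix $k$ and let $w_j=2^j$ for $j\le k$. Let $Y_j\in\mathcal H_{w_j}$ be the normalized sum of $n$ independent copies of the Hermite polynomial of degree $w_j$, with disjoint sets of variables for different $j$. For $l\le k$ put $R_l=(k^{-1}+\sum_{j\le l}Y_j^2/w_j)^{1/2}$. The chain rule gives
\begin{align*}
\Gamma(R_l)&=R_l^{-2}\sum_{j\le l}\frac{Y_j^2\,\Gamma(Y_j)}{w_j^2},\\
LR_l&=R_l^{-1}\Big(\sum_{j\le l}\Big(\frac{\Gamma(Y_j)}{w_j}-Y_j^2\Big)-\Gamma(R_l)\Big).
\end{align*}
As $n\to\infty$, the $Y_j$ converge with all moments to independent standard normal variables $\xi_j$, and $\Gamma(Y_j)\to w_j$ in every $L^p$. In this limit $\Gamma(R_l)=1-1/(kR_l^2)$, and $\|R_l^{-1}\|_{2p}\le C_p$ for integers $l>2p$. Consequently, we can choose $n=n(k)$ so that, for all integers $p\ge1$ and $l$ with $2p<l\le k$,
\[
\|LR_l\|_p\le C_pl,\qquad\|R_k-R_l\|_p\le C_p2^{-l},
\]
and so that, as $k\to\infty$, $\Gamma(R_k)\to1$ in $L^2$ and $R_k\to(\sum_j2^{-j}\xi_j^2)^{1/2}$ in law. This limit is positive and not constant, so it is not Gaussian.

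Let $F_k=R_k-\E R_k$. For $k>2p$ and $t\le2^{-2p-1}$, the choice $l=\min(k,\lceil\log_2(1/t)\rceil)$ gives
\[
\|F_k-P_tF_k\|_p\le2\|R_k-R_l\|_p+t\|LR_l\|_p\le C_p\,t\log(1/t).
\]
Hence $(-L)^{s/2}F_k=c_s\int_0^\infty(F_k-P_tF_k)\,t^{-1-s/2}\,dt$ is bounded in $L^p$ for $0<s<2$.
\end{proof}

\section{Multidimensional case}

As in a fixed chaos \cite{PT,NO}, it is enough to check the criterion one coordinate at a time.

\begin{theorem}
Let $F_k=(F_k^1,\dots,F_k^d)$ be random vectors whose coordinates are regular sequences and whose covariance matrices converge to $\Sigma$. If $\Var\Gamma(F_k^i)\to0$ for each $i$, then $F_k$ converges in law to $\NN(0,\Sigma)$, and $\Var\langle DF_k^i,DF_k^j\rangle_H\to0$ for all $i$ and $j$.
\end{theorem}

\begin{proof}
By Theorem \ref{Main}, each coordinate satisfies (\ref{Contr}). Every linear combination of the coordinates is then regular and satisfies (\ref{Contr}), hence also i) and iv). We conclude by the Cram\'er--Wold device and by polarization.
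\end{proof}

\section{Square integrable random variables and the converse}

This section uses the description of limits of Gaussian polynomials from \cite{HMP,As,Jo}. The next lemma is essentially the ultrapower regularity lemma of Jones \cite{Jo}, and we recall its short proof.

For a countable set $I$, let $\gamma$ be the standard Gaussian measure on $\R^I$, and let $h_\alpha$ be the orthonormal Hermite polynomials. Given positive integers $(w_j)_{j\in I}$ and $U\in L^2(\gamma)$, let $U_q$ be the projection of $U$ on the $h_\alpha$ with $w\cdot\alpha=q$. We call $U$ \emph{linear} if it only involves the $h_\alpha$ with $|\alpha|=1$.

\begin{lemma}\label{Limit}
Let $\{F_k\}$ be centered and bounded in $L^2$, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. There exist $I$, $(w_j)$, random variables $Y_{j,k}\in\mathcal H_{w_j}$ and a centered $U\in L^2(\gamma)$ such that the following hold along $\mathcal U$.
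\begin{description}
\item[(a)] $Y_k=(Y_{j,k})_j$ converges in law to $\gamma$, and $\langle DY_{i,k},DY_{j,k}\rangle_H\to w_j\delta_{ij}$ in every $L^p$.
\item[(b)] If $R$ is a finite combination of the $h_\alpha$ with $w\cdot\alpha=q$, then $R(Y_k)-J_qR(Y_k)\to0$ in $L^2$, and $\|J_qF_k-R(Y_k)\|_2\to\|U_q-R\|_2$.
\item[(c)] $U$ is linear if and only if $\|f_{q,k}\|_*\to0$ for every $q\ge2$.
\end{description}
\end{lemma}

\begin{proof}
Let $\mathbf H_q$ be the Hilbert ultrapower of $\mathcal H_q$. The product $(G,G')\mapsto J_{r+s}(GG')$ is a bounded bilinear map from $\mathbf H_r\times\mathbf H_s$ to $\mathbf H_{r+s}$. Let $\mathbf G_q$ be the orthogonal complement in $\mathbf H_q$ of all such products with $r+s=q$ and $r,s\ge1$. For $q\ge2$, it consists of the classes of sequences $I_q(f_k)$ with $\|f_k\|_*\to0$.

Choose an orthonormal basis of each $\mathbf G_q$, represented by sequences $Y_{j,k}$, and give its elements the weight $w_j=q$. Proposition \ref{Known}(a) and hypercontractivity give (a) for every finite subfamily. By the chain rule,
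\[
(L+w\cdot\alpha)h_\alpha(Y_k)=\sum_{i,j}\partial_i\partial_jh_\alpha(Y_k)\big(\langle DY_{i,k},DY_{j,k}\rangle_H-w_j\delta_{ij}\big)\to0
\]
in $L^2$. This proves the first part of (b), and shows that the classes of $J_qh_\alpha(Y_k)$, $w\cdot\alpha=q$, are orthonormal in $\mathbf H_q$. Up to constants, they are the iterated products of basis elements, so they span $\mathbf H_q$ by induction on $q$. Expand the class of $J_qF_k$ in this basis, with coefficients $c_\alpha$. Only countably many indices $j$ occur, and $U=\sum c_\alpha h_\alpha$ satisfies (b) and (c).
\end{proof}

\begin{theorem}\label{Ltwo}
Let $\{F_k\}$ be centered and bounded in $L^2$, and fix $t>0$. Then (\ref{Contr}) holds if and only if
\begin{equation}\label{one}
\|DP_tF_k\|_H^2-\E\|DP_tF_k\|_H^2\longrightarrow0\quad\text{in probability.}
\end{equation}
In particular, (\ref{one}) and (\ref{Tail}) imply that $F_k$ is asymptotically normal.
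\end{theorem}

\begin{proof}
It suffices to prove the equivalence along an arbitrary free ultrafilter. With the notation of Lemma \ref{Limit}, put
\[
u=\sum_qe^{-qt}U_q,\qquad\Gamma_w(u)=\sum_jw_j(\partial_ju)^2 .
\]
For a centered polynomial $R$, part (b) of the lemma gives
\[
\|D(P_tF_k-R(Y_k))\|_2^2\to\sum_qq\,\|u_q-R_q\|_2^2=\int\Gamma_w(u-R)\,d\gamma ,
\]
and part (a) gives $\Gamma(R(Y_k))-\Gamma_w(R)(Y_k)\to0$ in $L^1$. Letting $R$ tend to $u$, we see that $\Gamma(P_tF_k)$ converges to $\Gamma_w(u)$ in law, with convergence of the means. So (\ref{one}) holds if and only if $\Gamma_w(u)$ is almost surely constant. This is the case when $U$ is linear. By part (c), it remains to show that $U$ is linear when $\Gamma_w(u)$ is constant. The constant zero is trivial, so we may assume that $\Gamma_w(u)=1$.

Let $\mathcal K$ be the Hilbert space of $h\in\R^I$ with $\|h\|_{\mathcal K}^2=\sum h_j^2/w_j<\infty$, and let $\rho_j=e^{-tw_j}$. The map $Th=(\rho_jh_j/\sqrt{1-\rho_j^2})_j$ is bounded from $\mathcal K$ to $\ell^2(I)$. For almost every $x$, the function $U^x(z)=U(\rho x+\sqrt{1-\rho^2}\,z)$ belongs to $L^2(\gamma)$. Therefore
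\[
v_x(h)=\int U^x(z)\exp\big(\langle Th,z\rangle-\tfrac12|Th|^2\big)\,\gamma(dz)
\]
is a smooth function on $\mathcal K$. The formulas of Mehler and of Cameron and Martin give $v_x(h)=u(x+h)$ for finitely supported $h$. The squared norm of the gradient of $v_x$ in $\mathcal K$ is $\sum w_j(\partial_jv_x)^2$. For almost every $x$, it equals one at all finitely supported rational $h$, hence everywhere by continuity.

Fix such an $x$ and write $v=v_x$. Since $\nabla^2v\,\nabla v=0$, the integral curves of $\nabla v$ are straight lines, and $v(h+s\nabla v(h))=v(h)+s$ for all $s\in\R$. As $v$ is $1$-Lipschitz,
\[
|v(h')-v(h)-s|\le\|h'-h-s\nabla v(h)\|_{\mathcal K}.
\]
Letting $s\to\pm\infty$ yields $v(h')-v(h)=\langle\nabla v(h),h'-h\rangle_{\mathcal K}$. Thus $v_x$ is affine, and $\partial_i\partial_ju=0$ almost surely for all $i$ and $j$. It follows that $u$, and hence $U$, is linear.

The last assertion is Proposition \ref{Known}(b).
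\end{proof}

We turn to the other implication. Define the \emph{exponential type} of a sequence $\{F_k\}$ as the infimum of the numbers $\tau>0$ such that
\[
\sup_{k,q}\tau^{-q}\,q!\,\|f_{q,k}\|<\infty .
\]
For smooth $F_k$, the tensor $q!f_{q,k}$ is $\E[D^qF_k]$. Centered sequences of finite type are regular, by hypercontractivity. Bounded sequences in a finite sum of chaoses have type zero. In finite dimensions, analytic transformations that preserve normality were studied by Linnik and Eidlin \cite{LE}, and the example below is of a classical kind.

\begin{theorem}\label{Conv}
A centered sequence of exponential type zero is asymptotically normal if and only if it satisfies (\ref{Con}). For every $\tau>0$, there is a standard normal random variable $F$ of exponential type $\tau$ with $\Var\Gamma(F)>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{Main}, for the first assertion we need only show that asymptotic normality implies (\ref{Contr}). Fix a free ultrafilter and apply Lemma \ref{Limit}. Since (\ref{Tail}) holds, $F_k$ converges in law to $U$ along the ultrafilter, so $U$ is normally distributed.

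For every $\tau\in(0,1)$ we have $\|U_q\|_2\le C_\tau\tau^q/\sqrt{q!}$, and $U_q$ has ordinary degree at most $q$. If $h\in\ell^2(I)$ is a finitely supported unit vector, then
\[
\|\partial_h^nU\|_2\le\sum_{q\ge n}\sqrt{\frac{q!}{(q-n)!}}\,\|U_q\|_2\le C_\tau'\tau^n .
\]
So $s\mapsto U(\cdot+sh)$ extends to an $L^2(\gamma)$-valued entire function of exponential type zero. For real $s$, the Cameron--Martin formula and H\"older's inequality with $p=2+s^2$ give
\[
\int|U(x+sh)|\,\gamma(dx)\le\|U\|_p\,e^{s^2/(2(p-1))}\le C\|U\|_2(1+|s|),
\]
because $U$ is normal. For bounded $\psi$, the entire function $g(s)=\int\psi(x)U(x+sh)\,\gamma(dx)$ thus has type zero and grows at most linearly on $\R$. An entire function of type zero that is bounded on $\R$ is constant \cite[Theorem 6.2.4]{Bo}. Applying this to $(g(s)-g(0))/s$, we find that $g$ is affine. Hence $\partial_h^2U=0$ for all such $h$, so $U$ is linear, and (\ref{Contr}) follows from Lemma \ref{Limit}(c).

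For the second assertion, let $X_1,X_2,X_3$ be independent standard normal variables and put
\[
F=X_1\cos(\tau X_3)+X_2\sin(\tau X_3).
\]
Given $X_3$, this is standard normal. Its kernels satisfy $q!\|f_q\|=e^{-\tau^2/2}\sqrt q\,\tau^{q-1}$, while $\Gamma(F)=1+\tau^2(X_2\cos(\tau X_3)-X_1\sin(\tau X_3))^2$ is not constant.
\end{proof}

\section{Example}

Let $\nu_n$ be any probability measure on the ball of radius $\sqrt n$ in some space $\R^{d_n}$, and let $X$ be a standard Gaussian vector in that space. Consider the normalized free energy
\[
F_n=\frac{\log Z_n-\E\log Z_n}{\sqrt n},\qquad Z_n=\int e^{X\cdot s}\,\nu_n(ds).
\]
This setting covers spin glasses, random field models and directed polymers with Gaussian disorder. Let $\bar s(X)$ and $\Sigma(X)$ be the mean and the covariance matrix of the Gibbs measure $Z_n^{-1}e^{X\cdot s}\nu_n(ds)$. The overlap of two independent samples $s^1,s^2$ from this measure is $s^1\cdot s^2/n$. Let $v_n$ be $n$ times the variance of the overlap, given $X$.

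\begin{theorem}
Each of the following conditions implies that $F_n$ is asymptotically normal.
\begin{description}
\item[(a)] $\sup_n\E v_n^p<\infty$ for every $p$.
\item[(b)] For one $\rho\in(0,1)$, $\Var\big(\bar s(X^1)\cdot\bar s(X^2)/n\big)\to0$, where $X^1$ and $X^2$ are jointly Gaussian copies of $X$ with cross-covariance $\rho I$.
\end{description}
\end{theorem}

\begin{proof}
We have $DF_n=\bar s/\sqrt n$ and $D^2F_n=\Sigma/\sqrt n$. In particular $\Gamma(F_n)\le1$, so $F_n$ is bounded in $\DD^{1,p}$ for all $p$.

(a) A direct computation gives $nv_n=\|\Sigma\|^2+2\,\bar s\cdot\Sigma\bar s$. Thus $\|D^2F_n\|^2\le v_n$, and the sequence is regular. Moreover,
\[
\|D\Gamma(F_n)\|^2=\frac{4|\Sigma\bar s|^2}{n^2}\le\frac{4\|\Sigma\|\;\bar s\cdot\Sigma\bar s}{n^2}\le\frac{2v_n^{3/2}}{\sqrt n}.
\]
Poincar\'e's inequality gives (\ref{Con}), and Theorem \ref{Main} applies.

(b) Write $\rho=e^{-2t}$, and realize $X^1$ and $X^2$ as conditionally independent Ornstein--Uhlenbeck evolutions of $X$ at time $t$. Then
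\[
\Gamma(P_tF_n)=\rho\,\E\big[\bar s(X^1)\cdot\bar s(X^2)/n\,\big|\,X\big].
\]
So (\ref{one}) holds, and Theorem \ref{Ltwo} applies.
\end{proof}

Chen, Dey and Panchenko \cite{CDP} and Chen and Sen \cite{CS} proved central limit theorems for mixed $p$-spin models by Stein's method, using the concentration of the overlap between two systems at every correlation $\rho\in(0,1)$. Condition (b) needs only one correlation. Condition (a) involves a single system, and the bound it directly provides on the Hessian is of order one, which is not enough for the second order Poincar\'e inequality.

\end{document}
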